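\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\p}{\mathbf{p}_{\mathbf{NC}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the multi-point asymptotics for two dimensional
coalescing random walks.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start coalescing simple random walks from every site of $\Z^2$, and let $\rho_N$
be the probability that $N$ given sites are occupied at time $t$. Lukins, Tribe
and Zaboronski determined the decay of $\rho_N$ with a relative error
$O((\log t)^{-1/2+\delta})$. We give a short proof of their theorem, which also
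reduces the error:
\[
\rho_N(x_1,\ldots,x_N;t)=\frac{c_0(x_1,\ldots,x_N)}{\pi^N}\,
(\log t)^{N-\binom N2}\,t^{-N}
\left(1+O\left(\frac{\log\log t}{\log t}\right)\right).
\]

The only estimates quoted are textbook facts about a single random walk. The
non-collision probability of $N$ walks is found from a product of potential
kernels, which is nearly harmonic. The evolution equation for $\rho_N$ then gives
matching upper and lower bounds in terms of the density, and the case $N=2$ of
these bounds determines the density itself.
\end{abstract}

\section{Introduction}\label{s1}
\subsection{Statement of the main result.}\label{s1.1}

Place one particle on each site of $\Z^2$. Every particle jumps at rate one to a
uniformly chosen neighbour, and two particles on the same site merge at once. Let
$\xi_t(z)$ be the indicator that $z$ is occupied at time $t$. For an $N$-tuple
$x=(x_1,\ldots,x_N)$ of distinct sites put
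\[
\rho_N(x;t)=\E[\xi_t(x_1)\cdots\xi_t(x_N)].
\]
The density $\rho_1(t)$ is the same at every site, and Bramson and Griffeath
\cite{BG} showed that $\rho_1(t)\sim\log t/(\pi t)$. The decay of the higher
correlations was established by Lukins, Tribe and Zaboronski \cite{LTZ}. We prove
their theorem in the following form, writing throughout
\[
m=\binom N2,\qquad \eps(t)=\frac{\log\log t}{\log t}.
\]

\begin{Theorem}\label{T1}
Let $N\ge2$ and let $x_1,\ldots,x_N$ be distinct. There is a constant
$c_0(x)\in(0,\infty)$ such that, as $t\to\infty$,
\begin{align}
\rho_N(x;t)&=c_0(x)\,\rho_1^N(t)\,(\log t)^{-m}\,\bigl(1+O(\eps(t))\bigr)\nonumber\\
&=\frac{c_0(x)}{\pi^N}\,(\log t)^{N-m}\,t^{-N}\,\bigl(1+O(\eps(t))\bigr).\label{main}
\end{align}
Moreover
\begin{equation}\label{density}
\rho_1(t)=\frac{\log t}{\pi t}\,\bigl(1+O(\eps(t))\bigr).
\end{equation}
\end{Theorem}

This contains Theorem 1 of \cite{LTZ}, in which the error in (\ref{main}) is
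$O((\log t)^{-1/2+\delta})$ for each $\delta\in(0,\frac12)$. As in that paper, the
result passes to annihilating walks by thinning.

\begin{Corollary}\label{C1}
Suppose instead that particles annihilate in pairs, and that the sites are
initially occupied independently with probability $\frac12$. Then the probability
that $x_1,\ldots,x_N$ are occupied at time $t$ is $2^{-N}$ times the right side of
(\ref{main}).
\end{Corollary}

The constant $c_0(x)$ comes from a finite system. Under $\PR_x$, let
$X=(X^1,\ldots,X^N)$ be independent rate one simple random walks started at $x$.
Let $\tau$ be the first time at which two of them meet, and set
$\p(t)=\PR_x[\tau>t]$.

\begin{Proposition}\label{P1}
For $N\ge2$ there is a constant $c_0(x)\in(0,\infty)$ such that
\[
\p(t)=c_0(x)\,(\log t)^{-m}\,\bigl(1+O(\eps(t))\bigr)\qquad\mbox{as $t\to\infty$.}
\]
If $N=2$ and $x_1,x_2$ are neighbours, then $c_0(x)=\pi$.
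\end{Proposition}

The leading term here is due to Cox, Merle and Perkins \cite[Prop.~1.3]{CMP}, and
the error term appears in \cite{LTZ}. Since this proposition is a substantial part
of the difficulty, we prove it too.

\medskip\noindent
{\bf Paper organisation.} Section \ref{s1.2} compares the argument with earlier
ones and names the ideas it borrows. Section \ref{s1.3} is an informal outline.
The complete proofs are in Section \ref{s2}.

\subsection{Discussion and related results.}\label{s1.2}

The exponent in (\ref{main}) was predicted by a renormalisation group calculation
\cite{MRZ}. The proof in \cite{LTZ} builds on the rate equation method of van den
Berg and Kesten \cite{vdBK1,vdBK2} and has three parts. A rate equation for $\p$
is derived from sharp estimates on killed transition probabilities. A rate
equation for $\rho_1$ is derived from an approximate factorisation of the killed
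two-particle kernel and from the a priori bounds of \cite{BG}. Finally $\rho_N$ is
bounded below by inclusion-exclusion over ancestors, which calls for estimates on
systems of up to $2N$ walks. Yu \cite{Yu} has carried this scheme over to
heavy-tailed walks on $\Z$.

The proof below needs no sharp killed-kernel estimates, no inclusion-exclusion and
no a priori decay rate for $\rho_1$. It does keep three things from \cite{LTZ}.
The first is the upper bound (\ref{upper}). The second is the idea of integrating
the evolution equation against killed walks, which is done there for $N=2$ and
here for all $N$. The third is the use of Jensen's inequality to bound a smoothed
correlation function from below.

For $\p$, the argument of \cite{CMP}, revisited in \cite{CP}, estimates the
conditional probability of avoiding collisions while the time doubles. We also
condition at half the time, but only to get crude upper bounds. The exponent comes
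instead from a product of potential kernels. Gaudilli\`ere \cite{Gau} observed
that the analogous product of logarithms would give the exponent $m$ if it were
harmonic or subharmonic. By passing to a subharmonic power of it, he obtained a
lower bound $(\log t)^{-cN^4}$. Our observation is that the failure of harmonicity
is integrable in time. Working with a nearly harmonic function in this way is
familiar from random walks in cones \cite{DW}. We also use the Vandermonde
martingale, which is classical for ordered walks on the line \cite{KOR}, here with
complex arguments.

The negative correlation in Lemma \ref{L2}(b) is known; see Arratia \cite{Arr} for
pairs of sites and van den Berg and Kesten \cite{vdBK2} for more. For completeness
we include a short proof, which applies the idea behind Harris's correlation
inequality \cite{Har} to the dual voter model.

\subsection{Sketch of the main arguments.}\label{s1.3}

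\noindent
\textbf{A nearly harmonic function for $\p$.}
Let $A(z)\approx\log|z|^2$ be the potential kernel, suitably normalised. The
function $h(y)=\prod_{i<j}A(y_i-y_j)$ vanishes at collisions and is close to
$(\log t)^m$ at a typical position of $X_t$. Hence
\[
M(t):=\E_x[h(X_t);\tau>t]\approx(\log t)^m\,\p(t).
\]
Each factor of $h$ is harmonic, so the Laplacian of $h$ consists of terms in which
at least two factors are differentiated. At a typical position, differentiating a
factor replaces $\log t$ by $t^{-1/2}$. Thus $M'/M$ is of order $1/(t\log^2t)$,
which is integrable, and $M$ converges.

\medskip\noindent
\textbf{Two bounds for $\rho_N$.}
The function $\rho_N$ solves the heat equation for $N$ walks killed on collision,
with a loss term that involves $\rho_{N+1}$. Run this equation backwards for a
time $s$. Dropping the loss term bounds $\rho_N$ from above. Negative correlation
shows that the loss is at most $-(\rho_1^N)'$, and this bounds $\rho_N$ from below.

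\medskip\noindent
\textbf{The choice of time scale.}
We choose $s$ in terms of $v=1/\rho_1(t)$ rather than $t$, so that nothing has to
be known about the size of $\rho_1$. Taking $s=v/\log v$ in the upper bound and
$s$ of order $v\log v$ in the lower bound gives
$\rho_N\approx c_0v^{-N}(\log v)^{-m}$. For two neighbouring sites this reads
$v'\approx\pi/\log v$, and so $v\approx\pi t/\log t$.

\section{Details.}\label{s2}

\noindent
\textbf{Notation.}
Constants $c,C>0$, and those implied by $O(\cdot)$, may depend on $N$ and $x$ but
not on time. The letter $e$ ranges over the four unit vectors of $\Z^2$, and
$e_1=(1,0)$. Let $W\subset(\Z^2)^N$ be the set of $N$-tuples of distinct sites, so
that $\tau$ is the exit time of $X$ from $W$. Write $y^{i\to z}$ for $y$ with
$y_i$ replaced by $z$. The generator of $X$ is
\[
\Delta f(y)=\frac14\sum_{i=1}^N\sum_e\bigl(f(y^{i\to y_i+e})-f(y)\bigr).
\]

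We use three standard facts about simple random walk; see
\cite[Chapter 2 and Section 4.4]{LL} for the first and third.
\begin{itemize}
\item[(W1)] The transition probabilities of one walk satisfy $p_t(z)\le C/t$ for
all $z$ and all $t>0$.
\item[(W2)] For every $\lambda>0$ we have
$\sup_{t\ge1}\E_x\exp(\lambda|X_t|/\sqrt t)<\infty$. This holds because the
displacement of each coordinate has moment generating function
$\theta\mapsto\exp(\frac t2(\cosh\theta-1))$.
\item[(W3)] The potential kernel $a:\Z^2\to[0,\infty)$ is even, with $a(0)=0$ and
$a(e)=1$. It satisfies $\sum_e(a(z+e)-a(z))=0$ for $z\ne0$, and
$a(z)=\frac2\pi\log|z|+\kappa+O(|z|^{-2})$ for a constant $\kappa$.
\end{itemize}

\subsection{Non-collision for the finite system}\label{s2.1}

Put $A=\pi a$. By (W3), uniformly in $z\in\Z^2$,
\begin{equation}\label{A}
A(z)=2\log(1+|z|)+O(1),\qquad |A(z+e)-A(z)|\le\frac{C}{1+|z|}.
\end{equation}
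Define
\[
h(y)=\prod_{i<j}A(y_i-y_j),\qquad M(t)=\E_x[h(X_t);\tau>t],\qquad
b(t)=(\log t)^m\,\p(t).
\]
Since $h$ vanishes off $W$, we have $M(t)=\E_x[h(X_{t\wedge\tau})]$, and Dynkin's
formula gives
\begin{equation}\label{dynkin}
M'(t)=\E_x[\Delta h(X_t);\tau>t].
\end{equation}
We first deduce Proposition \ref{P1} from the next lemma, and then prove the lemma.

\begin{Lemma}\label{L1}
For all large $t$:
\begin{itemize}
\item[(a)] $\p(t)\ge c\,t^{-m}$;
\item[(b)] $|M(t)-b(t)|\le C\eps(t)\,b(t/2)$ and
$|M'(t)|\le C\,b(t/2)/(t\log^2t)$.
\end{itemize}
\end{Lemma}

\noindent
\textbf{Proof of Proposition \ref{P1}.}
The function $\eps$ is eventually decreasing, and
$\int_t^\infty du/(u\log^2u)=1/\log t$. So part (b) gives, for large $t$ and all
$T\ge t$,
\begin{equation}\label{cauchy}
|b(T)-b(t)|\le C\eps(t)\sup_{[t/2,T]}b.
\end{equation}
Fix $t$ with $C\eps(t)\le\frac12$. Then
$\sup_{[t/2,T]}b\le\sup_{[t/2,t]}b+\frac12\sup_{[t/2,T]}b$ for every $T\ge t$, so
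$b$ is bounded at infinity. Now (\ref{cauchy}) shows that $b$ has a finite limit
$c_0$, and that
\[
|b(t)-c_0|\le C\eps(t)\,\beta(t/2),\qquad\mbox{where }\beta(t)=\sup_{u\ge t}b(u).
\]
Suppose that $c_0=0$. The last bound then gives $\beta(t)\le2^{-m-1}\beta(t/2)$
for all large $t$, whence $\beta(t)=O(t^{-m-1})$. This contradicts part (a), so
$c_0>0$.

Finally, $c_0=\lim_{t\to\infty}M(t)$ by part (b). When $N=2$ we have $\Delta h=0$
on $W$, so $M$ is constant and $c_0=\pi a(x_1-x_2)$. For neighbours this equals
$\pi$. \qed

\medskip\noindent
\textbf{Proof of Lemma \ref{L1}.}
(a) Regard sites as complex numbers and let $V(y)=\prod_{i<j}(y_i-y_j)$. Then
$\Delta V$ is an antisymmetric polynomial in $y_1,\ldots,y_N$ of degree less than
$m$. Every antisymmetric polynomial is divisible by $V$, so $\Delta V=0$. Thus
$V(X_t)$ is a martingale, and it vanishes at time $\tau$. Optional stopping, the
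Cauchy-Schwarz inequality and (W2) give
\[
1\le|V(x)|^2=\bigl|\E_x[V(X_t);\tau>t]\bigr|^2
\le\p(t)\,\E_x|V(X_t)|^2\le C\,t^m\,\p(t).
\]

(b) Write
\[
\ell=\log t,\qquad G=\{|X_t|\le\ell\sqrt t\},\qquad
\theta_{ij}=\frac{\sqrt t}{1+|X^i_t-X^j_t|}.
\]
Off $G$, both $|h(X_t)-\ell^m|$ and $|\Delta h(X_t)|$ are at most $C|X_t|$. By (W2)
with $\lambda$ large and part (a),
\[
\E_x[|X_t|;G^c]\le Ct^{-m-2}\le Ct^{-2}\p(t).
\]
This is smaller than both of the claimed bounds, so we may work on
$G\cap\{\tau>t\}$.

On this event $\theta_{ij}\ge1/(3\ell)$. By (\ref{A}), the factor
$A(X^i_t-X^j_t)$ lies in $[0,C\ell]$ and equals
\[
\ell-2\log\theta_{ij}+O(1)=\ell+O(\log\ell+\theta_{ij}).
\]
Replacing the factors of $h$ by $\ell$ one at a time, we get
\begin{equation}\label{h1}
|h(X_t)-\ell^m|\le C\ell^{m-1}\Bigl(\log\ell+\sum_{i<j}\theta_{ij}\Bigr).
\end{equation}
To bound $\Delta h$, move $X^i_t$ by $e$. Write each of the $N-1$ affected factors
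as its old value plus an increment, and expand the product. The terms with exactly
one increment sum to zero over $e$, by (W3) and because $X_t\in W$. By (\ref{A}),
the increment of $A(X^i_t-X^j_t)$ is at most $C\theta_{ij}/\sqrt t\le C$ in
absolute value. Therefore
\begin{equation}\label{h2}
|\Delta h(X_t)|\le\frac{C\ell^{m-2}}{t}
\sum_{i,j,k\ \mathrm{distinct}}\theta_{ij}\theta_{ik}.
\end{equation}

Now condition on the path of $X$ up to time $t/2$ and on $X^i_t$. The positions
$X^j_t$, $j\ne i$, are then independent, with point probabilities at most $C/t$ by
(W1). Hence the $\theta_{ij}$, $j\ne i$, are conditionally independent, and each
has conditional mean at most
\[
1+\frac Ct\sum_{|z|\le\sqrt t}\frac{\sqrt t}{1+|z|}\le C.
\]
Since $\{\tau>t\}\subset\{\tau>t/2\}$, it follows that for distinct indices
\[
\E_x[\theta_{ij};\tau>t]\le C\p(t/2),\qquad
\E_x[\theta_{ij}\theta_{ik};\tau>t]\le C\p(t/2).
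\]
Take expectations in (\ref{h1}) and (\ref{h2}), and use (\ref{dynkin}) and
$\ell^m\p(t/2)\le Cb(t/2)$. This proves (b). \qed

\subsection{Correlation bounds for the infinite system}\label{s2.2}

Set $\rho_N(y;t)=0$ for $y\notin W$, and fix $y\in W$. The event that all the
$y_i$ are occupied is destroyed at rate $N$, by a jump of any of these $N$
particles. It is created when $y_i$ is the only empty site of $y$ and receives a
particle from a neighbour $z\notin\{y_1,\ldots,y_N\}$. The configurations that
allow such a jump have probability $\rho_N(y^{i\to z};t)-\rho_{N+1}(y,z;t)$. Hence
\begin{equation}\label{evol}
\partial_t\rho_N=\Delta\rho_N-R\quad\mbox{on $W$},\qquad
R(y;t)=\frac14\sum_{i=1}^N\
\sum_{\substack{|z-y_i|=1\\ z\notin\{y_1,\ldots,y_N\}}}\rho_{N+1}(y,z;t).
\end{equation}
For $N=1$, by the symmetries of the lattice, this says
\begin{equation}\label{evol1}
\rho_1'(t)=-\rho_2(0,e_1;t).
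\end{equation}

Define $D(y;t)=\rho_1^N(t)-\rho_N(y;t)$ for $y\in W$, and $D(y;t)=0$ otherwise.
The proof of the following lemma closes this subsection.

\begin{Lemma}\label{L2}\mbox{}
\begin{itemize}
\item[(a)] $\rho_1(t)\to0$ as $t\to\infty$.
\item[(b)] $\rho_{n+1}(y,z;t)\le\rho_n(y;t)\,\rho_1(t)$ for all $n\ge1$ and
distinct sites $y_1,\ldots,y_n,z$. In particular $D\ge0$.
\item[(c)] $\E_z[D(X_s;t)]\le C\rho_1^{N-1}(t)/s$ for all $s>0$ and $t\ge0$,
uniformly in $z\in(\Z^2)^N$.
\end{itemize}
\end{Lemma}

\begin{Proposition}\label{P2}
Let $0<s\le t$ and put $\phi(u)=\rho_1^N(t-u)$. Then
\begin{align}
\rho_N(x;t)&\le\p(s)\,\rho_1^N(t-s),\label{upper}\\
\rho_N(x;t)&\ge\p(s)\,\rho_1^N(t)-\int_0^s\bigl(\p(u)-\p(s)\bigr)\phi'(u)\,du
-\frac Cs\,\p(s/2)\,\rho_1^{N-1}(t-s).\label{lower}
\end{align}
\end{Proposition}

\noindent
\textbf{Proof.}
Apply Dynkin's formula to the bounded function $(u,y)\mapsto\rho_N(y;t-u)$,
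stopping at $s\wedge\tau$. By (\ref{evol}),
\[
\rho_N(x;t)=\E_x[\rho_N(X_s;t-s);\tau>s]-\int_0^s\E_x[R(X_u;t-u);\tau>u]\,du.
\]
In terms of $D$ this is
\begin{equation}\label{identity}
\rho_N(x;t)=\p(s)\phi(s)-\E_x[D(X_s;t-s);\tau>s]
-\int_0^s\E_x[R(X_u;t-u);\tau>u]\,du.
\end{equation}
Both $D$ and $R$ are non-negative, which gives (\ref{upper}).

For (\ref{lower}), use Lemma \ref{L2}(b) to remove, from each term of $R$, the
$N-1$ sites other than $y_i$ and $z$. With (\ref{evol1}) this gives
\[
R(y;t-u)\le N\rho_1^{N-1}(t-u)\,\rho_2(0,e_1;t-u)=\phi'(u),
\]
so the integral in (\ref{identity}) is at most $\int_0^s\p(u)\phi'(u)\,du$. In the
term containing $D$, enlarge $\{\tau>s\}$ to $\{\tau>s/2\}$ and apply the Markov
property at time $s/2$. By Lemma \ref{L2}(c), this term is at most
$C\p(s/2)\rho_1^{N-1}(t-s)/s$. Substituting
$\phi(s)=\rho_1^N(t)+\int_0^s\phi'(u)\,du$ completes the proof. \qed

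\medskip\noindent
\textbf{Proof of Lemma \ref{L2}.}
Give each ordered pair $(w,w')$ of neighbours an independent Poisson clock of rate
$\frac14$. When it rings, any particle at $w$ moves to $w'$. Fix $t$. For a site
$z$ and $0\le u\le t$, let $\eta^z_u$ be the set of sites from which a particle
started at time $t-u$ would be at $z$ at time $t$. These sets are disjoint for
different $z$, we have $\eta_0^z=\{z\}$, and $z$ is occupied at time $t$ exactly
when $\eta^z_t\ne\emptyset$. As $u$ increases, the sets evolve as the voter model:
at a ring of $(w,w')$, the site $w$ leaves its set and joins the set containing
$w'$. Any finite subfamily is a Markov chain. If the same clocks are used, larger
initial sets give larger sets at all later times.

(a) While $\eta^z$ is non-empty, its size jumps by $+1$ and by $-1$ at equal
rates, which lie between $1$ and $|\eta^z|$. So the chain does not explode, and
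its size, a time-changed simple random walk on $\Z$, hits $0$ almost surely.
Hence $\rho_1(t)=\PR[\eta^z_t\ne\emptyset]\to0$.

(b) Let $(\mathcal F_u)$ be the filtration of the chain
$(\eta^{y_1},\ldots,\eta^{y_n},\eta^z)$, and consider the bounded martingales
\[
U_u=\PR[\eta^{y_i}_t\ne\emptyset\mbox{ for all }i\mid\mathcal F_u],\qquad
Z_u=\PR[\eta^z_t\ne\emptyset\mid\mathcal F_u].
\]
For each $u$, $U_u$ is an increasing function of
$(\eta_u^{y_1},\ldots,\eta_u^{y_n})$ and $Z_u$ is an increasing function of
$\eta^z_u$. By the backward equation, both martingales are continuously
differentiable between the finitely many jumps of the chain. They therefore have
finite variation, and
\[
\rho_{n+1}(y,z;t)-\rho_n(y;t)\rho_1(t)=\E[U_tZ_t]-U_0Z_0
=\E\sum_{u\le t}(U_u-U_{u-})(Z_u-Z_{u-}).
\]
At each jump only one site changes its membership. If it joins $\eta^z$, the sets
$\eta^{y_i}$ can only shrink. If it leaves $\eta^z$, they can only grow. In any
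other case $Z$ does not jump. So every term of the sum is at most zero.

(c) Let $f(w)=\frac1N\sum_ip_s(w-z_i)$. This is a probability distribution on
$\Z^2$, and $\|f\|_\infty\le C/s$ by (W1). Since $p_s(w-z_i)\le Nf(w)$ and
$D\ge0$,
\[
\E_z[D(X_s;t)]\le N^N\sum_{y\in W}D(y;t)\prod_if(y_i)
\le N^N\Bigl(\rho_1^N(t)-\E\sum_{y\in W}\prod_if(y_i)\xi_t(y_i)\Bigr).
\]
Put $Y=\sum_wf(w)\xi_t(w)$, so that $\E Y=\rho_1(t)$. In the last sum over $W$,
sum over $y_N,y_{N-1},\ldots,y_1$ in turn. Each of these sums omits fewer than $N$
sites, so it is at least $(Y-N\|f\|_\infty)_+$. The function $r\mapsto r_+^N$ lies
above its tangent at $\rho_1(t)$, and hence
\[
\E\sum_{y\in W}\prod_if(y_i)\xi_t(y_i)\ge\E\bigl[(Y-N\|f\|_\infty)_+^N\bigr]
\ge\rho_1^N(t)-N^2\|f\|_\infty\,\rho_1^{N-1}(t).
\]
The two displays together prove (c). \qed

\subsection{Particle intensity $\rho_1$ and higher correlations $\rho_N$}\label{s2.3}

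We now prove Theorem \ref{T1}. Let $v(t)=1/\rho_1(t)$. Then $v(0)=1$, and by
(\ref{evol1}) and Lemma \ref{L2},
\begin{equation}\label{v}
v'(t)=v^2(t)\,\rho_2(0,e_1;t)\in[0,1],\qquad v(t)\to\infty.
\end{equation}
Below $t$ is large, $v$ stands for $v(t)$ and $L=\log v$, so that
$\eps(v)=(\log L)/L$. By Proposition \ref{P1},
\begin{equation}\label{slow}
\p(r)=c_0(x)L^{-m}\bigl(1+O(\eps(v))\bigr)
\qquad\mbox{whenever }\log r=L+O(\log L).
\end{equation}
Steps 1 and 2 will show that, for every $N\ge2$ and $x\in W$,
\begin{equation}\label{key}
v^N\rho_N(x;t)=c_0(x)L^{-m}\bigl(1+O(\eps(v))\bigr).
\end{equation}

\noindent
\textbf{Step 1: the upper bound.}
Take $s=v/L$. By (\ref{v}) we have $v\le1+t$, so $s\le t$, and also
$v(t-s)\ge v-s=v(1-1/L)$. Then (\ref{upper}) and (\ref{slow}) give
\[
v^N\rho_N(x;t)\le\p(s)(1-1/L)^{-N}=c_0(x)L^{-m}\bigl(1+O(\eps(v))\bigr).
\]
For $x=(0,e_1)$ this shows that $v'\le C/L$ at large times. Since $v'\le1$ at all
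times, there is a constant $K$ such that
\begin{equation}\label{lip}
(v\log v)'=v'\,(1+\log v)\le K\qquad\mbox{on $[0,\infty)$.}
\end{equation}

\noindent
\textbf{Step 2: the lower bound.}
Take $s=vL/(2K)$. Integrating (\ref{lip}) from time $0$ gives $vL\le Kt$, so
$s\le t/2$. For $0\le u\le s$, (\ref{lip}) also gives
$v(t-u)\log v(t-u)\ge vL/2$. As $\log v(t-u)\le L$, it follows that
$v(t-u)\ge v/2$. Using (\ref{lip}) once more,
\[
\phi'(u)=\frac{N\,v'(t-u)}{v^{N+1}(t-u)}\le\frac{C}{v^{N+1}L}\le\frac{C}{s\,v^N}.
\]
Therefore (\ref{lower}) yields
\[
v^N\rho_N(x;t)\ge\p(s)-\frac Cs\int_0^s\bigl(\p(u)-\p(s)\bigr)du-\frac CL\,\p(s/2).
\]
Split the integral at $r=sL^{-m-1}$. Because $\p$ is decreasing and at most one,
\[
\frac1s\int_0^s\bigl(\p(u)-\p(s)\bigr)du\le L^{-m-1}+\p(r)-\p(s).
\]
The estimate (\ref{slow}) applies at each of the times $r$, $s/2$ and $s$. So both
subtracted terms are $O(L^{-m}\eps(v))$, and (\ref{key}) follows.

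\medskip\noindent
\textbf{Step 3: the density.}
Apply (\ref{key}) to $x=(0,e_1)$, for which $m=1$ and $c_0=\pi$. By (\ref{v}),
\[
(v\log v-v)'=v'L=\pi+O(\eps(v)).
\]
Since $\eps(v)\to0$, integration gives $v\log v\sim\pi t$. Consequently
$L=\log t+O(\log\log t)$ and $\eps(v)\sim\eps(t)$. Integrating again with this
information gives $v(L-1)=\pi t\,(1+O(\eps(t)))$, which proves (\ref{density}).
Substituting $L=(\log t)(1+O(\eps(t)))$ into (\ref{key}) gives the first line of
(\ref{main}), and (\ref{density}) then gives the second. \qed

\medskip\noindent
\textbf{Proof of Corollary \ref{C1}.}
Build the annihilating system from the clocks used for Lemma \ref{L2}. A site $z$
is then occupied at time $t$ exactly when $\eta^z_t$ contains an odd number of
initially occupied sites. For disjoint non-empty sets these parities are
independent fair bits, so the required probability equals $2^{-N}\rho_N(x;t)$.
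\qed

\begin{thebibliography}{99}

\bibitem{Arr} R. Arratia, Limiting point processes for rescalings of coalescing
and annihilating random walks on $\Z^d$, \emph{Ann. Probab.} 9 (1981), 909--936.

\bibitem{vdBK1} J. van den Berg and H. Kesten, Asymptotic density in a coalescing
random walk model, \emph{Ann. Probab.} 28 (2000), 303--352.

\bibitem{vdBK2} J. van den Berg and H. Kesten, Randomly coalescing random walk in
dimension $\ge3$, in \emph{In and Out of Equilibrium}, Progr. Probab. 51,
Birkh\"auser, 2002.

\bibitem{BG} M. Bramson and D. Griffeath, Asymptotics for interacting particle
systems on $\Z^d$, \emph{Z. Wahrsch. Verw. Gebiete} 53 (1980), 183--196.

\bibitem{CMP} J. T. Cox, M. Merle and E. Perkins, Co-existence in the
two-dimensional Lotka-Volterra model, \emph{Electron. J. Probab.} 15 (2010),
1190--1266.

\bibitem{CP} J. T. Cox and E. Perkins, A complete convergence theorem for the
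$q$-voter model and other voter model perturbations in two dimensions,
arXiv:2310.00812.

\bibitem{DW} D. Denisov and V. Wachtel, Random walks in cones,
\emph{Ann. Probab.} 43 (2015), 992--1044.

\bibitem{Gau} A. Gaudilli\`ere, Collision probability for random trajectories in
two dimensions, arXiv:math/0703671.

\bibitem{Har} T. E. Harris, A correlation inequality for Markov processes in
partially ordered state spaces, \emph{Ann. Probab.} 5 (1977), 451--454.

\bibitem{KOR} W. K\"onig, N. O'Connell and S. Roch, Non-colliding random walks,
tandem queues, and discrete orthogonal polynomial ensembles,
\emph{Electron. J. Probab.} 7 (2002), no.~5.

\bibitem{LL} G. F. Lawler and V. Limic, \emph{Random Walk: A Modern Introduction},
Cambridge University Press, 2010.

\bibitem{LTZ} J. Lukins, R. Tribe and O. Zaboronski, Multi-point correlations for
two dimensional coalescing random walks, arXiv:1707.06250.

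\bibitem{MRZ} R. Munasinghe, R. Rajesh and O. Zaboronski, Multiscaling of
correlation functions in single species reaction-diffusion systems,
\emph{Phys. Rev. E} 73 (2006), 051103.

\bibitem{Yu} J. Yu, Sharp asymptotics for $N$-point correlation functions of
coalescing heavy-tailed random walks, arXiv:2505.05000.

\end{thebibliography}

\end{document}
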